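# The critical exponent for semilinear waves with scale-critical damping and potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $\partial_t^2\phi-\Delta\phi+D(x)\partial_t\phi+V(x)\phi=|\phi|^p$ on $\mathbb R^{1+n}$, where $D\sim\mu/|x|$ and $V\sim\nu/|x|^2$ at infinity. For every $n\ge3$ we prove small-data global existence down to the exponent conjectured by Lai, Liu, Tu and Wang. The coefficients may be large and singular at the origin, and no symmetry is assumed. Together with known blow-up theorems, this determines the critical exponent.

## 1. Introduction

Let $n\ge3$, $r=|x|$ and $P=\partial_t^2-\Delta+D(x)\partial_t+V(x)$. Consider
$$P\phi=|\phi|^p,\qquad(\phi,\partial_t\phi)|_{t=0}=\varepsilon(\phi_0,\phi_1).\tag{1}$$
Let $p_S(k)$ be the positive root of $(k-1)p(p-1)=2(p+1)$. When $rD\to\mu$ and $r^2V\to\nu$ at infinity, Lai, Liu, Tu and Wang [LLTW] conjectured that the critical exponent of (1) is
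$$p_c=\max\Big\{p_S(n+\mu),\ 1+\frac2{n-1+\rho}\Big\},\qquad\rho=\sqrt{\tfrac{(n-2)^2}4+\nu}-\tfrac{n-2}2 .$$
"Critical" means that small solutions can blow up for $p$ slightly below $p_c$ and are global for $p$ slightly above it. For $D=\mu/r$ and $V=0$, Ikeda and Sobajima [IkS] had found the exponent $p_S(n+\mu)$. They conjectured that $1+\frac2{n-1}$ takes over when $\mu>\frac{(n-1)^2}{n+1}$.

### Previous results

The blow-up half is proved in [IkS, DKS, LLTW]. For $D=V=0$, the existence half is the Strauss conjecture, proved in all dimensions by Georgiev, Lindblad and Sogge [GLS]; see also Tataru [Ta]. For other coefficients, the best existence results I know are these.

- Adamson, Metcalfe and Wang [AMW1] treat $n=3$, $V=0$, $D=\mu/(1+r)$ and $p>\max\{p_S(3+\mu),7/3\}$. This reaches $p_c$ for $\mu\le1/7$.
- Sobajima [So] treats $V=0$ and $D=\mu/r$ in exterior domains, for $\mu>n-2$ and $1+\frac4{n-2+\min(n,\mu)}<p<\frac n{n-2}$. This reaches $p_c$ for $\mu\ge n$.
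- For radial data, $p_c$ is reached by Georgiev, Kubo and Wakasa [GKW] for special coefficients with $n=3$ and $\mu=\nu=2$. It is also reached by Dai, Fang and Wang [DFW] for $D=0$ and $V=\nu/r^2$.
- Short-range damping is treated for $n=3$ in [AMW2], and for $n=3,4$ under a smallness condition in [MW].

### New results

Assume that $D,V\in C^\infty(\mathbb R^n\setminus0)$ are real and that, for some $0\le c_0<(n-2)^2/4$,
$$D\ge0,\quad V\ge-c_0r^{-2},\quad|\partial^\alpha D|\le C_\alpha r^{-1-|\alpha|},\quad|\partial^\alpha V|\le C_\alpha r^{-2-|\alpha|}.\tag{H}$$
Put $\mu=\liminf_{r\to\infty}rD$ and $\nu=\liminf_{r\to\infty}r^2V$, and define $\rho$ and $p_c$ as above. Then $p_c<\frac{n+3}{n-1}$.

**Theorem 1.** Assume (H) and $p_c<p<\frac{n+3}{n-1}$. Let $\phi_0,\phi_1\in C_c^\infty(\mathbb R^n)$ be real, with $V\phi_0\in L^2$. For small $\varepsilon$, problem (1) has a global solution $\phi\in C([0,\infty);H^1)\cap C^1([0,\infty);L^2)$.

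The condition $V\phi_0\in L^2$ is automatic if $V$ is bounded or $n\ge5$.

**Corollary.** Let $n\ge3$ and $\mu,\nu\ge0$. Then $p_c$ is the critical exponent for each of the pairs
$$(D,V)=(\mu r^{-1},\nu r^{-2}),\quad(\mu\langle x\rangle^{-1},\nu\langle x\rangle^{-2}),\quad(\mu(1+r)^{-1},\nu(1+r)^{-2}).$$

Indeed, for these pairs [LLTW] proves blow-up when $\frac{n+\rho}{n+\rho-1}<p<p_c$, $\phi_0=0$ and $0\le\phi_1\not\equiv0$. In particular, the Ikeda–Sobajima conjecture holds. We do not treat $n=2$, negative damping, or $p\ge\frac{n+3}{n-1}$.

Theorem 1 follows from a linear estimate. For $2<q<q_*=\frac{2(n+1)}{n-1}$, let $q'$ be the dual exponent and set
$$\theta=1-\frac2q,\qquad a_0=\frac{n-1}2-\frac nq=\frac{n-1}2\theta-\frac1q,\qquad e_0=\frac1q-a_0=1-\frac{n+1}2\theta>0 .$$

**Theorem 2.** Assume (H) and $2<q<q_*$. Let $a,b,a',b'\in\mathbb R$ satisfy

- (i) $a<a_0+\mu/2$;
- (ii) $a+b+\frac{n+1}q<n-1+\rho$;
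- (iii) $a'-a>e_0+\max\{0,\ b-a_0,\ e_0+b-b'\}$.

If $F$ is supported in $\{t-r\ge1\}$, then the forward solution satisfies
$$\|t^a(t-r)^bP^{-1}F\|_{L^q(\mathbb R^{1+n})}\lesssim\|t^{a'}(t-r)^{b'}F\|_{L^{q'}(\mathbb R^{1+n})}.$$

### Method

The starting point is Hintz's treatment of scaling-critical singularities along a timelike curve [Hi]. He takes the Fourier transform of a stationary model in time, rescales to unit frequency, and inverts the result on a closed half circle by Fredholm theory and mode stability. The admissible weights are governed by an outgoing threshold, shifted by half the damping coefficient, and by a gap between indicial roots.

We apply this scheme at large scales, where even smooth coefficients look singular at the origin. The threshold becomes (i) and the indicial gap becomes (ii). These give the two branches of $p_c$. No theorem of [Hi] is used.

To pass from $L^2$ to $L^q$, we prove a dispersive estimate between outgoing light cones. It combines a multiplier of Dafermos–Rodnianski type [DR] with a Hadamard parametrix. The final iteration follows [GLS].

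## 2. Preliminaries

By Hardy's inequality, $H=-\Delta+V\ge c(-\Delta)$ as forms on $H^1$, and $D$ maps $H^1$ to $L^2$. The Lumer–Phillips theorem gives a solution semigroup on $H^1\times L^2$.

Sources $F\in W^{1,1}_{\rm loc}(H^{-1})$ also give solutions in $CH^1\cap C^1L^2$: subtract $(H+1)^{-1}F$ from the first component of the first-order system. Differentiating in $t$ defines the forward solution operator $P^{-1}:L^1_{\rm loc}H^{-1}\to CL^2$. Note that $L^{q'}\subset H^{-1}$. The propagation speed is at most one, by approximation with coefficients that vanish near $0$.

For $\operatorname{Re}\lambda>0$, the Lax–Milgram theorem, applied after multiplying by $\bar\lambda$, defines
$$G_\lambda=(H+\lambda D+\lambda^2)^{-1}:H^{-1}\to H^1,\qquad\tilde G_\lambda=e^{\lambda r}G_\lambda e^{-\lambda r}.$$
The operator $G_\lambda$ equals its transpose.

Use the coordinates $(u,x)$ with $u=t-r$. Let $S(u)f$ be the forward solution with source $\delta(u)f(x)$. It vanishes for $u<0$, its Laplace transform in $u$ is $\tilde G_\lambda f$, and
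$$P^{-1}F(u)=\int S(u-u')F(u')\,du'.\tag2$$
By density it suffices to use test functions supported away from $x=0$.

Take a smooth dyadic partition $1=\sum_{\sigma\ge1}\beta_\sigma(\tau)$, with $|1+i\tau|\sim\sigma$ on $\operatorname{supp}\beta_\sigma$. For an operator family $A_\lambda$ put
$$[A]_\sigma(u)=\frac1{2\pi}\int e^{i\tau u}\beta_\sigma(\tau)A_{1+i\tau}\,d\tau .$$
Then $e^{-u}S(u)=\sum_\sigma[\tilde G]_\sigma(u)$.

In Sections 3–5, $\mu\ge0$ and $r_*\ge2$ are any numbers such that $D\ge\mu/r$ for $r\ge r_*$, and
$$m(x)=m(r)=\max(1,r/r_*)^{\mu/2}.$$
**Constants there are independent of $r_*$, and depend on $D,V$ only through $\mu$ and the constants in (H).** The constants in (H) are unchanged by the rescaling
$$(D,V)\mapsto(UD(U\cdot),\,U^2V(U\cdot)),\qquad U>0.\tag3$$
Unmarked norms are $L^2$ norms or operator norms on $L^2$, and $B_R=\{r<R\}$.

## 3. Resolvent estimates

We use two known facts about $R_0(\lambda)=(-\Delta+\lambda^2)^{-1}$ on the half circle $|\lambda|=1$, $\operatorname{Re}\lambda>0$. Let $s>1/2$.

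- **(F1)** $R_0$ is uniformly bounded from $\langle x\rangle^{-s}H^{-1}$ to $\langle x\rangle^sH^1$, and extends norm-continuously to $\lambda=\pm i$ (Agmon [Ag]).
- **(F2)** $R_0$ is uniformly bounded from $\langle x\rangle^{-s}H^{-1}$ to $L^{q_*}$ (Ruiz–Vega [RV]; see also [IoS]).

These follow from the usual versions with weighted $L^2$ sources by the identity $R_0(\lambda)=R_0(1)+(1-\lambda^2)R_0(\lambda)R_0(1)$.

Put $M=M_\lambda=(r^{-2}+|\lambda|/r)^{1/2}$, so that $|\lambda D+V|\lesssim M^2$.

**Lemma 3.** For $\operatorname{Re}\lambda\ge1/2$ and every $\epsilon>0$,
$$\|MG_\lambda M\|\lesssim|\lambda|^\epsilon,\qquad\|G_\lambda M\|_{L^2\to L^{q_*}}\lesssim|\lambda|^{\epsilon-\frac1{n+1}}.$$

*Proof.* **The free case.** Rescale to $|\lambda|=1$ and let $\xi$ be the new real part. We must bound both norms by $C\xi^{-\epsilon}$. Split each factor $M$ at $r=\xi^{-2}$. On the outer part $M\lesssim\xi$, which compensates for $\|R_0\|_{H^{-1}\to H^1}\lesssim\xi^{-1}$. On the inner parts, use Hardy's inequality and (F1), (F2) with $s$ close to $1/2$.

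**Adding $V$.** Let $R_V=(H+\lambda^2)^{-1}$. We claim that $\|r^{-1}R_Vr^{-1}\|\lesssim1$ for $\operatorname{Re}\lambda>0$. By (3) we may take $|\lambda|=1$. With $K(\lambda)=r^{-1}R_0(\lambda)r^{-1}$ and $v=r^2V$,
$$r^{-1}R_Vr^{-1}=K(I+vK)^{-1},\qquad(I+vK)^{-1}=I-vr^{-1}R_Vr^{-1}.$$
At $\lambda=1$ this inverse is uniformly bounded, by Hardy's inequality. By (F1), the difference
$$K(\lambda)-K(1)=(1-\lambda^2)r^{-1}R_0(1)R_0(\lambda)r^{-1}$$
is compact and norm-continuous on the closed half circle.

If the claim fails, there are sequences with $\|g_k\|=1$ and $(I+v_kK(\lambda_k))g_k\to0$. By (H) we may assume that $\lambda_k\to\lambda$, that $v_k\to v=r^2V$ in $C^\infty(\mathbb R^n\setminus0)$, and that $g_k\rightharpoonup g$. Then $g+vK(\lambda)g=0$. Moreover $g\ne0$, since otherwise compactness would give $(I+v_kK(1))g_k\to0$.

Put $F=g/r$ and $\varphi=R_0(\lambda)F$. Then $F=-V\varphi$ and $(H+\lambda^2)\varphi=0$. If $\operatorname{Re}\lambda>0$, then $\varphi\in H^1$, so $\varphi=0$.

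If $\lambda=\pm i$, then $\langle R_0F,F\rangle=-\int V|\varphi|^2$ is real, so $\hat F$ vanishes on the unit sphere. Since $\nabla\hat F\in L^2$, the one-dimensional Hardy inequality gives $\varphi\in L^2$. By Kato's theorem [Ka], an $L^2$ solution of $(-\Delta+V-1)\varphi=0$ with $V=o(1/r)$ vanishes near infinity. Unique continuation gives $\varphi=0$.

In both cases $g=0$, a contradiction. This proves the claim. The identity $R_V=R_0-R_0VR_0+R_0VR_VVR_0$ now gives $\|MR_VM\|\lesssim|\lambda|^\epsilon$.

**Adding $D$.** Let $z=G_\lambda Mg$. Multiply its equation by $\bar\lambda\bar z$, integrate, and take real parts. This gives $|\lambda|\int D|z|^2\le\|g\|\|Mz\|$. Since $z=R_V(Mg-\lambda Dz)$,
$$\|Mz\|\lesssim|\lambda|^\epsilon\big(\|g\|+\|g\|^{1/2}\|Mz\|^{1/2}\big).$$
The first bound follows because $\epsilon$ is arbitrary. The second follows from $G_\lambda=R_0-R_0(\lambda D+V)G_\lambda$. ∎

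For $s>0$ and $L\ge4$, define
$$w=m(r)(1+r)^{-s}e^{-r/L},\qquad\gamma=\frac1r+\frac1L,\qquad N=N_\lambda=(r^{-2}+|\lambda|\gamma)^{1/2}.$$

**Lemma 4.** For $\operatorname{Re}\lambda\ge1/2$ and every $\epsilon>0$, uniformly in $L$,
$$\|wN\tilde G_\lambda f\|\lesssim|\lambda|^\epsilon(\operatorname{Re}\lambda)^s\|wN^{-1}f\|.$$

*Proof.* Rescale to $\operatorname{Re}\lambda=1$. This accounts for the factor $(\operatorname{Re}\lambda)^s$ and leaves $L\ge2$ and $r_*\ge1$.

Put $F=e^{-\lambda r}f$, $z=G_\lambda F$ and $\varphi=r+\log w$. Multiply the equation by $e^{2\varphi}\bar\lambda\bar z$, integrate, take real parts and complete the square:
$$\int e^{2\varphi}\big((1+D-\varphi'^2)|\lambda z|^2+V|z|^2\big)\le\int e^{2\varphi}|F||\lambda z|.$$
Since $\varphi'=1+\frac\mu{2r}1_{r>r_*}-\frac s{1+r}-\frac1L$, we have
$$1+D-\varphi'^2\ge\frac{2s}{1+r}+\frac1L-\frac C{(1+r)^2}.$$
Outside a fixed ball, the integrand on the left therefore dominates $ce^{2\varphi}|\lambda|N^2|z|^2$. Inside that ball, $e^\varphi\sim1$ and $N\sim M$. Hence
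$$\|e^\varphi Nz\|^2\lesssim\|e^\varphi N^{-1}F\|\,\|e^\varphi Nz\|+\|Mz\|^2.$$
By Lemma 3, $\|Mz\|\lesssim|\lambda|^\epsilon\|M^{-1}F\|\lesssim|\lambda|^\epsilon\|e^\varphi N^{-1}F\|$. The lemma follows. To justify the computation, use $\varphi(\min(r,k))$ in place of $\varphi$ and let $k\to\infty$. ∎

In particular, $S(\cdot)f$ is locally square integrable, so $S$ has no singular part at $u=0$.

From now on, fix a small $\epsilon\in(0,1/10]$. The notation $\sigma^{c+}$ means $\sigma^{c+C\epsilon}$, with $C$ depending only on $n$. The next lemma gains half a derivative over Lemma 4 away from $u=0$.

**Lemma 5.** With $s=\epsilon$, uniformly in $L$,
$$\|u\,wN_\sigma[\tilde G]_\sigma(u)f\|_{L^2_{u,x}}\lesssim\sigma^{-\frac12+}\|w\gamma^{-1/2}f\|.$$

*Proof.* Let $\operatorname{Re}\lambda\ge1$. Work in polar coordinates with the measure $dr\,d\omega$, and put
$$g=r^{\frac{n-1}2}f,\quad\psi=r^{\frac{n-1}2}\tilde G_\lambda f,\quad\eta=\partial_r\psi+\tfrac12D\psi,\quad h=w^2/\gamma .$$
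Normalize $\int h|g|^2=1$. The equation for $\psi$ is
$$2\lambda\eta-\partial_r^2\psi-r^{-2}\Delta_\omega\psi+\Big(V+\frac{(n-1)(n-3)}{4r^2}\Big)\psi=g.\tag4$$
Substitute $\partial_r^2\psi=\partial_r\eta-\frac12D\eta+O(r^{-2})\psi$. Multiply by $h\bar\eta$, integrate and take real parts:
$$\begin{aligned}&\int h\Big(2\operatorname{Re}\lambda+\frac{h'}{2h}+\frac D2\Big)|\eta|^2+\int\frac h{2r^2}\Big(\frac2r+D-\frac{h'}h\Big)|\nabla_\omega\psi|^2\\&\qquad=\operatorname{Re}\int h\big(g+O(r^{-2})\psi\big)\bar\eta+\int\frac{h\,\Delta_\omega D}{4r^2}|\psi|^2 .\end{aligned}$$
The boundary terms at $0$ vanish along a sequence, since there $h\sim r$ and $\eta,\,r^{-1}\nabla_\omega\psi\in L^2$. Those at infinity vanish by Lemma 4 with larger $L$ and interior elliptic estimates.

We have $\frac1r-2\le h'/h\le\frac1r+D$. Thus the angular term is nonnegative, and the coefficient of $h|\eta|^2$ is at least $\operatorname{Re}\lambda+\frac1{2r}$. Put
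$$X(\lambda)=\int h|\eta|^2,\qquad Y(\lambda)=\int h\eta\bar g .$$
Cauchy–Schwarz, the inequality $hr^{-3}\le w^2N^2$, and Lemma 4 give
$$(\operatorname{Re}\lambda)X\le\operatorname{Re}Y+C\int hr^{-3}|\psi|^2\le\operatorname{Re}Y+C|\lambda|^{4\epsilon-1}.$$
Since $|Y|\le X^{1/2}$, the holomorphic function $Y$ is bounded on $\operatorname{Re}\lambda\ge1$, and $|Y(1+\sigma)|\lesssim\sigma^{2\epsilon-1}$. Poisson's formula yields
$$\int\frac{\sigma^2}{\sigma^2+\tau^2}X(1+i\tau)\,d\tau\le\pi\sigma\operatorname{Re}Y(1+\sigma)+C\sigma^{4\epsilon}\lesssim\sigma^{4\epsilon}.$$

Differentiating (4) gives $\partial_\lambda\tilde G_\lambda f=-2\tilde G_\lambda(r^{-\frac{n-1}2}\eta)$. By Lemma 4, on $\operatorname{Re}\lambda=1$,
$$\|wN\partial_\lambda\tilde G_\lambda f\|\lesssim|\lambda|^{\epsilon-1/2}X^{1/2},\qquad\|wN\tilde G_\lambda f\|\lesssim|\lambda|^{\epsilon-1/2}.$$
Now apply Plancherel's theorem to $\partial_\tau(\beta_\sigma\tilde G_{1+i\tau}f)$. ∎

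## 4. The resolvent at frequency $\sigma$

Fix $\chi\in C_c^\infty(B_1;[0,1])$ equal to $1$ on $B_{1/2}$. For each $\sigma$ put
$$\kappa=\tfrac1{100}\sigma^{\epsilon-1/2},\qquad(D^\flat,V^\flat)=(1-\chi(x/\kappa))\,(D,V).$$
These coefficients satisfy (H) uniformly in $\sigma$. Thus Lemmas 3–5 apply to the corresponding operators $P^\flat$, $G^\flat$ and $\tilde G^\flat$. For $x,y\in\mathbb R^n$ write
$$d=|x-y|,\qquad u_0=d+|y|-|x|,\qquad\mathcal K=d^{2-n}(1+\sigma d)^{\frac{n-3}2}.$$
Note that $2(|y|-|x|)_+\le u_0\le2\min(d,|y|)$.

**Lemma 6.** For $\operatorname{Re}\lambda=1$, $|\lambda|\sim\sigma$ and all integers $k,K\ge0$,
$$|(\partial_\lambda+u_0)^k\tilde G^\flat_\lambda(x,y)|\lesssim\sigma^{-k}\langle u_0\rangle^{-K}\mathcal K\,\frac{m(y)}{m(x)}.\tag5$$
Consequently, by integration by parts in $\tau$,
$$|\partial_u^j[\tilde G^\flat]_\sigma(u;x,y)|\lesssim\sigma^{1+j}\langle\sigma(u-u_0)\rangle^{-K}\langle u_0\rangle^{-K}\mathcal K\,\frac{m(y)}{m(x)}.\tag6$$

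*Proof.* Fix $x$ and let $P^\flat$ act in $(t,y)$. During the proof we allow $1/2\le\operatorname{Re}\lambda\le3/2$.

**The parametrix.** Let $E_j$ be the forward Hadamard distributions with vertex $(0,x)$ [Hö, §17.4]. They satisfy $\Box E_0=\delta$ and, for $j\ge1$,
$$\Box E_j=jE_{j-1},\qquad2\partial_tE_j=tE_{j-1},\qquad2\nabla_yE_j=-(y-x)E_{j-1}.$$
Put
$$y_s=x+s(y-x),\qquad\bar D(y)=\int_0^1D^\flat(y_s)\,ds,\qquad Q=e^{t\bar D/2}P^\flat e^{-t\bar D/2}.$$
Define $g_0=1$ and
$$g_j(t,y)=-\int_0^1s^{j-1}(Qg_{j-1})(st,y_s)\,ds .$$
Each $g_j$ is smooth, and is a polynomial in $t$ of degree at most $2j$.

With $Z=t\partial_t+(y-x)\cdot\nabla_y$, we have $Z(t\bar D)=tD^\flat$ and $(j+Z)g_j=-Qg_{j-1}$. These are Hadamard's transport equations, so
$$P^\flat\sum_{j\le J}e^{-t\bar D/2}g_jE_j=\delta+e^{-t\bar D/2}(Qg_J)E_J.\tag7$$

**The amplitudes.** Write $\preceq$ for an inequality up to a constant times a power of $1+u_0$. Convexity gives $u_0(x,y_s)\le u_0(x,y)$. Also $|y_s|\ge|y|+(1-s)d-u_0$. Therefore
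$$\langle y\rangle\preceq\langle y_s\rangle,\qquad\int_0^1\langle y_s\rangle^{-k}ds\preceq\langle x\rangle^{-1}\langle y\rangle^{1-k}\quad(k\ge2).\tag8$$
At $t=d$, integration along the segment gives, for $|\alpha|\ge1$,
$$|\partial_{t,y}^\alpha(t\bar D)|\lesssim\big(\min_s(\kappa+|y_s|)\big)^{-|\alpha|}\preceq(\kappa\langle y\rangle)^{-|\alpha|}.$$
So on the cone $t=d$, the coefficients of $Q$ of order $1$ and $0$ are $\preceq(\kappa\langle y\rangle)^{-1}$ and $\preceq(\kappa\langle y\rangle)^{-2}$ respectively. Each derivative costs another factor $(\kappa\langle y\rangle)^{-1}$. Induction using (8) gives, at $t=d$,
$$|\partial^\alpha g_j|+\kappa^2|\partial^\alpha Qg_j|\preceq(\kappa^2\langle x\rangle\langle y\rangle)^{-j}(\kappa\langle y\rangle)^{-|\alpha|}.\tag9$$
Finally, $d\bar D$ is the integral of $D^\flat$ over the segment $[x,y]$. Hence $e^{-d\bar D/2}\le m(y)/m(x)$.

**The Laplace transform.** The transform of $E_j$ is $e^{-\zeta d}F_j(\zeta)$, where, in terms of the modified Bessel function,
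$$F_j(\zeta)=\text{const}\cdot e^{\zeta d}(d/\zeta)^{j+1-n/2}K_{j+1-n/2}(\zeta d).$$
Let $\operatorname{Re}\zeta>0$ and $|\zeta|\sim\sigma$. The standard Bessel bounds in $|\arg\zeta|\le3\pi/4$, Cauchy's estimates and $d\preceq\langle x\rangle$ give
$$|\partial_\zeta^iF_j|\preceq\sigma^{-i}\mathcal K\,(\langle x\rangle/\sigma)^j.$$
For $J\ge n$ they also give
$$|\partial_\zeta^iF_J|\preceq\sigma^{\frac{n-3}2-J-i}\langle x\rangle^{J-\frac{n-1}2}.$$

Expand $g_j$ in powers of $t-d$. The transform of the sum in (7) is $e^{-\lambda d}A$, where
$$A=e^{-d\bar D/2}\sum_{j\le J}\sum_{i\le2j}\frac{(-1)^i}{i!}\,\partial_t^ig_j(d,y)\,F_j^{(i)}(\lambda+\bar D/2).$$
Since $0\le\bar D\lesssim\sigma$, $\sigma\kappa\gtrsim1$ and $\sigma\kappa^2\sim\sigma^{2\epsilon}$, estimate (9) gives
$$|\partial_\lambda^kA|\preceq\sigma^{-k}\mathcal K\,m(y)/m(x).$$
Thus $e^{-\lambda u_0}A$ satisfies (5).

**The remainder.** Let $\mathcal E(y)$ be the transform of the last term in (7). The same computation gives
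$$|e^{\lambda(|x|-|y|)}\mathcal E(y)|\lesssim\sigma^n(\sigma^{2\epsilon}\langle y\rangle)^{-J}\langle x\rangle^{-\frac{n-1}2}m(y)/m(x).$$
By the symmetry of $G^\flat$,
$$\tilde G^\flat_\lambda(x,y)=e^{-\lambda u_0}A-B,\qquad B=e^{\lambda(|x|-|y|)}(G^\flat_\lambda\mathcal E)(y).$$
Apply the transpose of Lemma 4 with $\mu=0$, with $s$ large, and with $L\to\infty$. For any $K$, taking $J$ large gives
$$\|\langle y\rangle^KB\|_{L^2_y}\lesssim\sigma^{-K}\langle x\rangle^{-\frac{n-1}2}/m(x).$$
Since $|\lambda^2+\lambda D^\flat+V^\flat|\lesssim\sigma^2$, interior elliptic estimates on balls of radius $1/\sigma$ give the same bound pointwise, with a loss of $\sigma^{n/2}$. Cauchy's estimates extend it to $\partial_\lambda^kB$ on $\operatorname{Re}\lambda=1$.

Finally, $u_0\le2|y|$ and $\langle x\rangle^{-(n-1)/2}\preceq\mathcal K$. Since $K$ is arbitrary, $B$ satisfies (5). ∎

We now restore the coefficients in $B_\kappa$. Let $\Pi$ denote the function $M_\sigma1_{B_\kappa}$, and also multiplication by it.

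**Lemma 7.** For $\lambda=1+i\tau$ with $|\lambda|\sim\sigma$,
$$\tilde G=\tilde G^\flat-\mathcal C,\qquad\mathcal C=(\tilde G^\flat\Pi)\,\mathcal T\,(\Pi\tilde G^\flat),\qquad\|\partial_\tau^k\mathcal T\|\lesssim_k\sigma^\epsilon\kappa^k.$$

*Proof.* Write $\chi(x/\kappa)(\lambda D+V)=\Pi W\Pi$. Here $W$ is affine in $\lambda$, with $|W|\lesssim1$ and $|\partial_\tau W|\lesssim1/\sigma$. Put $\Gamma=\Pi\tilde G^\flat\Pi$. The resolvent identity gives the stated formula, with
$$\mathcal T=W(I+\Gamma W)^{-1},\qquad(I+\Gamma W)^{-1}=I-\Pi\tilde G\Pi W.$$
By Lemma 3, both $\Gamma$ and $(I+\Gamma W)^{-1}$ are $O(\sigma^{\epsilon'})$ for every $\epsilon'>0$.

On $B_\kappa\times B_\kappa$ we have $u_0\le2\kappa$. The kernel $|x|^{-1}d^{2-n}|y|^{-1}$ is bounded on $L^2$ by Hardy's inequality. So (5) gives $\|\partial_\tau^l\Gamma\|\lesssim_l\sigma^C\kappa^l$, with $C$ independent of $l$.

On intervals of length $\sim\sigma$, the Landau–Kolmogorov inequality reads
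$$\sup\|\Gamma^{(k)}\|\lesssim\sigma^{-k}\sup\|\Gamma\|+(\sup\|\Gamma\|)^{1-k/l}(\sup\|\Gamma^{(l)}\|)^{k/l}.$$
Taking $l$ large gives $\|\partial_\tau^k\Gamma\|\lesssim\sigma^{\epsilon'}\kappa^k$ for every $\epsilon'>0$. Differentiate the inverse $k$ times and choose $\epsilon'=\epsilon/(2k+1)$. ∎

## 5. The dispersive estimate between light cones

Let $A_1=B_1$, and let $A_R=B_R\setminus B_{R/2}$ for dyadic $R\ge2$.

**Proposition 8.** For every sufficiently small $\epsilon>0$ the following hold.

(a) Suppose $0<\delta\le1/10$, $\nu\ge-c_0$, and $V\ge\nu/r^2$ for $r\ge\delta$. Define $\rho$ from this $\nu$. If $\operatorname{supp}f\subset B_\delta$, then
$$\|S(u)f\|_{L^q([1,2]\times A_R)}\lesssim\frac{R^{-a_0}}{m(R)}\,\delta^{\rho+\frac nq-\epsilon}\|f\|_{q'}.$$

(b) If $\operatorname{supp}f\subset A_{R'}$, then
$$\|S(u)f\|_{L^q([1,2]\times A_R)}\lesssim R^{\epsilon-a_0}(R')^{1/q}\frac{m(R')}{m(R)}\|f\|_{q'}.$$
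The left side vanishes unless $R'\le4R$.

### Proof of (a)

Let $g$ be a test function supported in $A_R$ with $\|g\|_{q'}=1$. Put $\Lambda=R^{-a_0}/m(R)$ and $\Psi(u)=S(u)^{\mathsf t}g$.

**Step 1: smoothing.** We claim that for every $j$,
$$\sup_{3/5\le u\le3}\|\partial_u^j\Psi(u)\|_{L^2(B_{1/5})}\lesssim_j\Lambda.\tag{10}$$
The kernel $\mathcal K|y|^{-1}$ maps $L^2(B_{1/5})$ to $L^q(A_R)$ with norm $\lesssim\sigma^nR^{-a_0}$. For $R=1$ this follows from the Hardy and Sobolev inequalities. For $R\ge2$ it follows from $d\sim R$.

For $|y|\le1/5$ we have $u_0\le2/5$. By (6), $[\tilde G^\flat]_\sigma$ therefore contributes $O(\sigma^{-K}\Lambda)$ to (10), for every $K$.

To treat $[\mathcal C]_\sigma$, note that $u_0\le2\kappa$ when $|y|\le\kappa$, and that $|u_0-2|y||\le2\kappa$ when $|x|\le\kappa$. Apply (5) to the two outer factors of $\mathcal C$ and Lemma 7 to the middle one:
$$\|\partial_\tau^k(e^{2i\tau|y|}\,\mathcal C^{\mathsf t}g)\|_{L^2(B_{1/5})}\lesssim_k\sigma^C\kappa^k\Lambda,$$
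with $C$ independent of $k$. Since $u-2|y|\ge1/5$, integration by parts in $\tau$ again gives $O(\sigma^{-K}\Lambda)$. Summing over $\sigma$ proves (10).

**Step 2: the indicial gap.** The function $\Phi(t,y)=\Psi(t+|y|,y)$ has Laplace transform $G_\lambda(e^{\lambda r}g)$. It is therefore the forward solution with source $\delta(t+r)g$, and
$$H\Phi=-\partial_t^2\Phi-D\partial_t\Phi\qquad(t>0).$$
We may assume that $\Phi$ is smooth in $t$ with values in $H^1$, by mollifying in $t$ and removing the mollifier afterwards.

For $0\le s<\rho+\frac{n-2}2$, put $\varpi_s=\chi(5y)\max(r,\delta)^{-s}$. For $z\in H^1$,
$$\operatorname{Re}\langle Hz,\varpi_s^2z\rangle=\|\nabla(\varpi_sz)\|^2+\int(V\varpi_s^2-|\nabla\varpi_s|^2)|z|^2 .$$
The bracket is at least $\min(-c_0,\nu-s^2)\,r^{-2}\varpi_s^2-C1_{B_{1/5}}$, and $\nu-s^2>-(n-2)^2/4$. Hardy's inequality gives, uniformly in $\delta$,
$$\|\nabla(\varpi_sz)\|\lesssim\|r\varpi_sHz\|+\|z\|_{L^2(B_{1/5})}.$$
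Take $z=\partial_t^j\Phi(t)$ with $4/5\le t\le2$. By (10),
$$\|\nabla(\varpi_s\partial_t^j\Phi)\|\lesssim\|\varpi_s\partial_t^{j+1}\Phi\|+\|\varpi_s\partial_t^{j+2}\Phi\|+\Lambda .$$
For $s=0$ the right side is $O(\Lambda)$. In general $\varpi_s\le r^{-1}\varpi_{(s-1)_+}$. Hardy's inequality and finitely many iterations then bound the left side by $C\Lambda$ for all admissible $s$ and all $j$.

The Sobolev and Hölder inequalities now give
$$\|\partial_t^j\Phi(t)\|_{L^q(B_\delta)}\lesssim\delta^{s+\frac nq-\frac{n-2}2}\Lambda .$$
The cases $j=0,1$ give the same bound for the $L^q(B_\delta)$ norm of $\sup_{4/5\le t\le2}|\Phi(t,\cdot)|$. It therefore holds for $\Psi(u)$ when $1\le u\le2$. Take $s=\rho+\frac{n-2}2-\epsilon$ and dualize. ∎

### Proof of (b)

The kernel of $S(u)$ is supported in $u\ge u_0$. For $u\le2$ this forces $|y|\le|x|+1$, hence $R'\le4R$.

By (a) with $\nu=-c_0$ and $\delta=1/10$, we may assume that $f$ vanishes on $B_{1/10}$. We prove the stated bound, with an extra factor $\sigma^{-e_0+}$, for each of $[\tilde G^\flat]_\sigma$ and $[\mathcal C]_\sigma$. This factor is summable when $\epsilon$ is small.

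**The term $[\tilde G^\flat]_\sigma$.** Take a Whitney decomposition of $\mathbb R^n\times\mathbb R^n$ into a subset of $\{d\le1/4\}$ and products $\mathcal Q\times\mathcal Q'$ of dyadic cubes. The cubes in a pair have side $\ell\gtrsim1$ and lie at distance $\sim\ell$. Each cube occurs boundedly often.

On the first set, $R\sim R'$ and $u_0\le1/2$. By (6) the kernel there is $O(\sigma^{-K}d^{2-n})$. Since $d^{2-n}\in L^{q/2}_{\rm loc}$, Young's inequality bounds its contribution by $C\sigma^{-K}$. This suffices because $R^{e_0}\ge1$.

On $(\mathcal Q\cap A_R)\times(\mathcal Q'\cap A_{R'})$, use Lemma 5 with $L=\max(4,\ell)$, together with (6). Apart from the common factor $m(R')/m(R)$, the norms are at most
$$L^2\to L^2_{u,x}:\ \ \sigma^{-1+}R^\epsilon\ell^{1/2}\min(\ell,R')^{1/2},\qquad\quad L^1\to L^\infty_{u,x}:\ \ (\sigma/\ell)^{\frac{n-1}2}.$$
Interpolation gives the $L^{q'}\to L^q_{u,x}$ bound
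$$\sigma^{-e_0+}R^\epsilon\,\ell^{-a_0}\min(\ell,R')^{1/q}\,m(R')/m(R).$$
Since $q'\le q$, the same bound holds for the sum over all pairs of side $\ell$.

If $R\ge8R'$, only $\ell\sim R$ occurs. Otherwise $R\sim R'$, and $\sum_{\ell\lesssim R}\ell^{e_0}\lesssim R^{-a_0}(R')^{1/q}$. In both cases we obtain the required bound.

**The term $[\mathcal C]_\sigma$.** We estimate its two outer factors, using
$$\|\Pi\|_{L^2(\mathbb R^n)}\lesssim\sigma^{1/2}\kappa^{\frac{n-1}2}\lesssim\sigma^{\frac12-\frac{n-1}4+}.$$

For the left factor $1_{A_R}\tilde G^\flat\Pi$ we have three bounds.

- By Lemma 4 with $s=\epsilon$ and $L=4R$, its $L^2\to L^2$ norm is $\lesssim\sigma^{-\frac12+}R^{\frac12+\epsilon}/m(R)$.
- For $R\ge2$, by (5), its $L^2\to L^\infty$ norm is $\lesssim\sigma^{-\frac12+\frac{n-1}4+}R^{-\frac{n-1}2}/m(R)$.
- For $R=1$, by Lemma 3, its $L^2\to L^{q_*}$ norm is $\lesssim\sigma^{-\frac1{n+1}+}$.

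Interpolation gives, for all $R$,
$$\|1_{A_R}\tilde G^\flat\Pi\|_{L^2\to L^q}\lesssim\sigma^{-\frac12+\frac{n-1}4\theta+}\,R^{\epsilon-a_0}/m(R).\tag{11}$$

For the right factor, we claim
$$\|\Pi[\tilde G^\flat]_\sigma f\|_{L^2(\mathbb R^{1+n})}\lesssim\sigma^{-\frac12+\frac{n+1}4\theta+}\,m(R')\|f\|_{q'}.\tag{12}$$
For $q'=1$, this follows from (5) and Plancherel's theorem, since $d\gtrsim1$. For $q'=2$, use Lemma 5 with $L=4$ on $|u|\ge1/20$. On $|u|\le1/20$, note that $u_0\ge|y|\ge1/10$, so (6) makes the kernel $O(\sigma^{-K}\langle y\rangle^{-K})$. Interpolation proves (12).

By the Hausdorff–Young, Hölder and Minkowski inequalities,
$$\|[\mathcal C]_\sigma f\|_{L^q(\mathbb R\times A_R)}\lesssim\sigma^{\theta/2}\|\beta_\sigma\mathcal Cf\|_{L^2_\tau L^q(A_R)}.$$
Insert (11), Lemma 7 and (12). Up to $O(\epsilon)$, the total exponent of $\sigma$ is
$$\frac\theta2-1+\frac{n-1}4\theta+\frac{n+1}4\theta=-e_0 .$$
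This completes the proof. ∎

## 6. Proof of Theorem 2

Conditions (i) and (ii) are open. After decreasing $\mu$ and $\nu$ slightly if necessary, we may assume that $D\ge\mu/r$ and $V\ge\nu/r^2$ for $r\ge r_0$. Here $r_0\ge1$, $\mu\ge0$ and $\nu\ge-c_0$.

Write $S=\sum_{U\in2^{\mathbb Z}}S^U$, where $S^U=1_{[U,2U)}(u)S$. Apply Proposition 8 to the rescaled coefficients (3), with $r_*=\max(2,r_0/U)$. Undoing the scaling multiplies $L^{q'}_x\to L^q_{u,x}$ norms by
$$U^{1+\frac{n+1}q-\frac n{q'}}=U^{\frac1q-2a_0}.$$
For dyadic $R\ge U$, let $A_R^U=UA_{R/U}$. Then $m(R/U)\sim(\langle R\rangle/\langle U\rangle)^{\mu/2}$. By part (b), the piece of $S^U$ from $A^U_{R'}$ to $A^U_R$ vanishes unless $R'\le4R$, and has norm
$$\lesssim U^{-a_0-\epsilon}R^{\epsilon-a_0}(R')^{1/q}\big(\langle R'\rangle/\langle R\rangle\big)^{\mu/2}.\tag{13}$$

First let $F$ be supported in $T\le t<2T$ and $U'\le u<2U'$, where $1\le U'\le T$ are dyadic. Normalize $\|F\|_{q'}=1$ and put
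$$I_U=\|t^au^b(S^U*F)\|_q .$$
On the support of $S^U*F$ we have $u\sim U+U'$ and $t\ge T$.

Cut the source into $u$-intervals of length $U$, and apply the Minkowski and Hölder inequalities on each. The outputs have bounded overlap. So an $L^{q'}_x\to L^q_{u,x}$ bound for a piece of $S^U$, multiplied by $\min(U,U')^{1/q}$, bounds its convolution with $F$.

**Case $U\le20r_0T$.** Only $R'\lesssim T$ occurs, and $t\sim\max(T,R)$ on the output in $A_R^U$. By (i) and $e_0>0$, for small $\epsilon$,
$$\sum_R\ \sum_{R'\lesssim\min(R,T)}\max(T,R)^aR^{\epsilon-a_0}(R')^{1/q}\Big(\frac{\langle R'\rangle}{\langle R\rangle}\Big)^{\mu/2}\lesssim T^{a+e_0+\epsilon}.$$
Hence (13) gives
$$I_U\lesssim\min(U,U')^{1/q}\,U^{-a_0-\epsilon}(U+U')^b\,T^{a+e_0+\epsilon}.$$
This is summable as $U\to0$ when $\epsilon<e_0$.

**Case $U>20r_0T$.** Use part (a) with $\delta=2r_0T/U$. Now $u\sim U$ and $t\sim R$ on the output in $A_R^U$. The sum over $R\ge U$ converges by (i), and gives
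$$I_U\lesssim(U')^{1/q}\,U^{a+b+\frac1q-2a_0}(T/U)^{\rho+\frac nq-\epsilon}.$$
The exponent of $U$ is $a+b+\frac{n+1}q-(n-1+\rho)+\epsilon$. By (ii), it is negative for small $\epsilon$.

Summing both cases over $U$ and using (2), we obtain
$$\|t^au^bP^{-1}F\|_q\lesssim T^{a+e_0+\epsilon}\big((U')^{b+e_0}+(U')^{1/q}T^{b-a_0}\big).$$
Divide by $T^{a'}(U')^{b'}$. Each term is then largest at $U'=1$ or at $U'=T$, so the quotient is
$$\lesssim T^{\,a-a'+e_0+\epsilon+\max\{0,\ b-a_0,\ e_0+b-b'\}}.$$
By (iii), this is a negative power of $T$ for small $\epsilon$. A general $F$ is handled by summing over dyadic $1\le U'\le T$. ∎

## 7. Proof of Theorem 1

**Choice of weights.** Let $q=p+1$, so that $2<q<q_*$ and $q'=q/p$. Take $a'=pa$ and $b'=pb$. Condition (iii) becomes
$$(p-1)a>e_0,\qquad pa+a_0>e_0+(a+b),\qquad a+b>\frac{2e_0}{p-1}.\tag{14}$$
Choose $a$ slightly below $a_0+\mu/2$, and choose $a+b$ slightly above $2e_0/(p-1)$. Then (i) and the third inequality in (14) hold.

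Since
$$\frac{2e_0}{p-1}+\frac{n+1}q=\frac2{p-1},$$
condition (ii) holds because $p>1+\frac2{n-1+\rho}$.

At the limiting values of $a$ and $a+b$, the first two inequalities in (14) read, respectively,
$$(n-1)p(p-1)+\mu(p^2-1)>2(p+1),\qquad(n-1+\mu)p(p-1)>2(p+1).$$
The second says exactly that $p>p_S(n+\mu)$, and it implies the first. So Theorem 2 applies.

**Linear solutions.** Translate time so that the data are posed at $t=t_0$ and supported in $r\le t_0-1$. Let $\mathcal X$ be the space of real functions on $\{t\ge t_0\}$, supported in $\{u\ge1\}$, with norm $\|\phi\|_{\mathcal X}=\|t^au^b\phi\|_q$.

Let $z$ solve $Pz=0$ with data in $H^1\times L^2$ supported in $r\le t_0-1$. Then $\|z\|_{\mathcal X}$ is bounded by a constant times the norm of the data. To see this, take a smooth $\eta(t)$ equal to $0$ near $t_0$ and to $1$ for $t\ge t_0+1$. Bound $(1-\eta)z$ by the Sobolev inequality. Bound $\eta z=P^{-1}[P,\eta]z$ by Theorem 2, since $[P,\eta]z$ lies in $L^2$ and has compact support.

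**Iteration.** Consider the set
$$\mathcal B=\{\phi:\ \|\phi\|_{\mathcal X}+\|\partial_t\phi\|_{\mathcal X}\le C_1\varepsilon,\ \ \phi(t_0)=\varepsilon\phi_0\}.$$
It is nonempty for large $C_1$, and complete in the metric of $\mathcal X$ by weak compactness. For $\phi\in\mathcal B$, let $\mathcal M\phi$ solve $P(\mathcal M\phi)=|\phi|^p$ with the given data.

The derivative $\partial_t\mathcal M\phi$ solves the linear equation with source $\partial_t|\phi|^p$ and data
$$\big(\varepsilon\phi_1,\ -\varepsilon H\phi_0-\varepsilon D\phi_1+|\varepsilon\phi_0|^p\big).$$
These data are $O(\varepsilon)$ in $H^1\times L^2$, because $V\phi_0\in L^2$.

Hölder's inequality gives
$$\big\|t^{pa}u^{pb}|\phi|^{p-1}z\big\|_{q'}\le\|\phi\|_{\mathcal X}^{p-1}\|z\|_{\mathcal X}.$$
By Theorem 2, for $\phi,\tilde\phi\in\mathcal B$,
$$\|\mathcal M\phi\|_{\mathcal X}+\|\partial_t\mathcal M\phi\|_{\mathcal X}\le C\varepsilon+C(C_1\varepsilon)^p,$$
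$$\|\mathcal M\phi-\mathcal M\tilde\phi\|_{\mathcal X}\le C(C_1\varepsilon)^{p-1}\|\phi-\tilde\phi\|_{\mathcal X}.$$
For large $C_1$ and small $\varepsilon$, the map $\mathcal M$ is a contraction of $\mathcal B$. Its fixed point solves (1).

Finally, $|\phi|^p\in W^{1,q'}_{\rm loc}(L^{q'})\subset W^{1,1}_{\rm loc}(H^{-1})$. By Section 2, $\phi\in CH^1\cap C^1L^2$. ∎
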